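\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{Hankel determinants for a Gaussian weight with a jump of arbitrary position and size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain asymptotics, including the multiplicative constant, for the Hankel determinant of a Gaussian weight with a jump, uniformly in the position of the jump and in its complex size. Bogatskiy, Claeys and Its described a jump of bounded size at the edge of the spectrum by a Painlev\'e II transcendent. We show that outside this window, and away from its zeros, the determinant is given either by a theta function attached to an explicit elliptic curve or by a Fisher--Hartwig formula. As consequences, we describe the whole transition of the thinned Airy kernel determinant from the Weibull to the Tracy--Widom tail, and we find precise large deviations for the number of GUE eigenvalues above a level.
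\end{abstract}

\section{Introduction}

The object of this paper is the Hankel determinant
\begin{equation}
H_n(\lambda_0,\beta)=\det\left(\int_{\mathbb R}x^{j+k}w(x)\,dx\right)_{j,k=0}^{n-1},\qquad
w(x)=e^{-x^2}\times\begin{cases}e^{\pi i\beta},&x<\lambda_0,\\ e^{-\pi i\beta},&x\ge\lambda_0,\end{cases}
\end{equation}
where $\lambda_0\in\mathbb R$ and $|\Re\beta|\le\frac12$. We write $a=\lambda_0=\lambda\sqrt{2n}$, $s=e^{-2\pi i\beta}$, $v=-\log|s|$, and
\begin{equation}\label{D}
D_n(s)=e^{-\pi in\beta}\frac{H_n(a,\beta)}{H_n(a,0)}=\sum_{k=0}^nP_ks^k=\prod_{j=0}^{n-1}\frac{1+se^{v_j}}{1+e^{v_j}}.
\end{equation}
Here $H_n(a,0)=(2\pi)^{n/2}2^{-n^2/2}G(n+1)$, with $G$ the Barnes function. The coefficient $P_k$ is the probability that an $n\times n$ GUE matrix has exactly $k$ eigenvalues above $a$. The numbers $v_0>\dots>v_{n-1}$ are real.

For bounded $\beta$, two regimes are well understood. If $\lambda\in(-1,1)$ is fixed and $|\Re\beta|<\frac14$, Its and Krasovsky \cite{IK} (see also \cite{Cha}) proved that $D_n(s)\sim\cF(\beta)$, where
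\begin{equation}\label{FH}
\begin{gathered}
\cF(\beta)=G(1+\beta)G(1-\beta)\Lambda^{-\beta^2}e^{-2\pi i\beta K_*},\\
\Lambda=8n(1-\lambda^2)^{3/2},\qquad K_*=\frac1\pi\int_a^\infty\sqrt{(2n-x^2)_+}\,dx .
\end{gathered}
\end{equation}
If $\lambda=1+\frac t2n^{-2/3}$, Bogatskiy, Claeys and Its \cite[Theorem 2]{BCI} proved that
\begin{equation}\label{BCI}
D_n(s)\to F(t;s):=\det\bigl(1-(1-s)K_{\rm Ai}|_{[t,\infty)}\bigr)=\exp\Bigl(-\int_t^\infty(\xi-t)u(\xi)^2d\xi\Bigr),
\end{equation}
uniformly for $t$ bounded below and $\beta$ in compact subsets of $|\Re\beta|<\frac12$. Here $u\sim\sqrt{1-s}\,{\rm Ai}$ is the Ablowitz--Segur solution of Painlev\'e II. The limit $D_n\to F$ comes from the convergence of the Hermite kernel to the Airy kernel \cite[Section 2.1]{BCI}, and it is locally uniform in $(t,s)\in\mathbb R\times\mathbb C$. Corrections to it are computed in \cite{Bor}. A jump approaching the edge from the bulk, with $\beta$ imaginary, is studied in \cite{CFLW}.

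Much less is known when $\beta$ is unbounded. For fixed $\lambda\in(-1,1)$ and $s=e^{-v}$, Charlier and Dea\~no \cite{CD} found the asymptotics when $v/n$ is at least a critical value. Below that value they determined $\log D_n$ up to $o(n^2)$, and they predicted theta functions in the lower order terms. The behavior of $F(t;e^{-v})$ as $t\to-\infty$ is known for $0\le v<|t|^{1/2-\epsilon}$ \cite{BB} and for $v\ge\frac{2\sqrt2}3|t|^{3/2}-\bigO(\log|t|)$ \cite{Bot}. The range in between is left open in \cite[Section 1.1.2]{BCI} and \cite{BB}, and we know of no solution. See \cite{Bot2} for the transition of $u$ itself, and \cite{BDIK} for the sine kernel.

We remove the restrictions on both $\lambda_0$ and $\beta$. The answer is expressed through the quartic
\begin{equation}\label{R}
R(z)=z^2\bigl((z+a)^2-2n\bigr)+Ez=z(z-z_1)(z-z_2)(z-z_3).
\end{equation}
Call $E\in\mathbb R$ \emph{admissible} if $z_1\le z_2\le z_3$ are real and $z_1\le0\le z_3$. For such $E$ put $J=\{z>0:R(z)<0\}$, $z_0=0$, and
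\begin{equation}\label{periods}
K=\frac1\pi\int_J\sqrt{-R}\,\frac{dz}z,\quad V=2\int_0^{z_2}\sqrt R\,\frac{dz}{|z|},\quad
\omega=\int_J\frac{dz}{\sqrt{-R}},\quad \Delta=\prod_{0\le i<j\le3}|z_i-z_j| .
\end{equation}
The admissible $E$ form an interval, on which $K$ decreases from $n$ to $0$ and $V$ increases. We use $K\in[0,n]$ as the variable and set
\begin{equation}
\begin{gathered}
L=n-K,\qquad I(K)=\int_K^{K_*}V\,dK,\qquad \tau=-\frac{dV}{dK},\\
q=e^{-\tau},\qquad \ell=\log\Bigl(3+\frac{\min(K,L)}{|V|}\Bigr).
\end{gathered}
\end{equation}
Let $N_0(v)$ be the minimizer of $I(K)+vK$ on $[0,n]$. It solves $V(K)=v$ whenever this equation has a solution. With $\cG(x)=G(1+x)(2\pi)^{-x/2}x^{1/12-x^2/2}e^{3x^2/4}$, which tends to $e^{\zeta'(-1)}$ as $x\to\infty$, define
\begin{equation}\label{P}
\cP(K)=\frac{\sqrt\pi\,(32n)^{1/12}}{\omega^{1/2}\Delta^{1/6}}\,\frac{e^{-I(K)}}{\cG(n)}\times
\begin{cases}\cG(K)\cG(L)^2,&V>0,\\ \cG(K)^2\cG(L),&V<0.\end{cases}
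\end{equation}
Values at $K=0,n$ are taken by continuity, and $\cP(-1)=\cP(n+1)=0$. Finally, let
\begin{equation}\label{theta}
\Theta(x,y)=\sum_{m\in\mathbb Z}x^{\frac{m(m+1)}2}y^{\frac{m(m-1)}2}
=\prod_{m\ge0}\bigl(1+x(xy)^m\bigr)\bigl(1+y(xy)^m\bigr)\bigl(1-(xy)^{m+1}\bigr)
\end{equation}
be Jacobi's theta function in Ramanujan's notation.

\begin{thm}\label{main}
There is an absolute constant $V_0$ with the following property. Let $n\ge1$, $a\in\mathbb R$ and $\delta>0$. Let $k$ be an integer with $|k-N_0(v)|\le\frac12$, evaluate $V$ and $\ell$ at $K=k$, and suppose that $|V|>V_0$. If $|\Re\beta|\le\frac12-\delta$, with $\Im\beta$ arbitrary, then
\begin{equation}\label{mainas}
D_n(s)=\cP(k)s^k\,\Theta(x,y)\Bigl(1+\bigO\Bigl(\frac1{|V|}\Bigr)\Bigr),\qquad
x=\frac{s\,\cP(k+1)}{\cP(k)},\quad y=\frac{\cP(k-1)}{s\,\cP(k)} .
\end{equation}
For $|\Re\beta|\le\frac12$, the same holds with error $\bigO(\log(2\ell)/|V|)$, provided that $|V|\ge\delta\log(2\ell)$ and that all the factors $1+x(xy)^m$, $1+y(xy)^m$ have modulus at least $\delta/\ell$. The implied constants depend only on $\delta$.
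\end{thm}

The next result covers smaller jumps, all the way to the Painlev\'e window.

\begin{thm}\label{thmFH}
There are absolute constants $c,\Lambda_0>0$ such that, uniformly for $|\lambda|<1$, $\Lambda\ge\Lambda_0$, $|\Re\beta|\le\frac12$ and $|\Im\beta|\le c\log\Lambda$,
\begin{equation}\label{FHas}
D_n(s)=\cF(\beta-1)+\cF(\beta)+\cF(\beta+1)+\bigO\bigl(\Lambda^{-c}|\cF(\beta)|\bigr).
\end{equation}
\end{thm}

The terms $\cF(\beta\pm1)$ matter only near $\Re\beta=\mp\frac12$, since
\begin{equation}\label{ratio}
\frac{\cF(\beta\pm1)}{\cF(\beta)}=e^{\mp2\pi iK_*}\Lambda^{-1\mp2\beta}\frac{\Gamma(1\pm\beta)}{\Gamma(\mp\beta)} .
\end{equation}
So Theorem \ref{thmFH} contains the uniform error estimate proposed in \cite[Section 2.2]{BCI}. It also removes the lower bound on $t$ from \eqref{BCI}.

\begin{cor}\label{corPII}
Let $\hat t=-(3\pi K_*/2)^{2/3}$. As $n\to\infty$, uniformly for $0\le\lambda<1$ and for $\beta$ in compact subsets of $|\Re\beta|<\frac12$,
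\[
D_n(s)=\Bigl(\frac{\Lambda}{12\pi K_*}\Bigr)^{-\beta^2}\exp\Bigl(-\int_{\hat t}^\infty(\xi-\hat t)u(\xi)^2d\xi\Bigr)(1+o(1)).
\]
\end{cor}

\begin{rem}\label{complete}
No regime is missing. By reflection we may take $a\ge0$. Every sequence $(n,a,\beta)$ with $n\to\infty$ then has a subsequence along which one of the following holds:
\begin{itemize}
\item[(a)] $|V|/\log(2\ell)\to\infty$, and Theorem \ref{main} applies away from the zeros of $\Theta$;
\item[(b)] $\Lambda\to\infty$ and $\beta=\bigO(\log\log\Lambda)$, and Theorem \ref{thmFH} applies;
\item[(c)] $t$ and $s$ are bounded, and the limit $D_n\to F$ applies.
\end{itemize}
We verify this in Section \ref{seccor}. We do not claim that the error terms are optimal.
\end{rem}

We also determine the coefficients and the zeros in \eqref{D}. Put $\cQ(K)=\cP(K)\prod_{m\ge1}(1-q^m)$.

\begin{thm}\label{thmP}
For all $n\ge1$ and $a\in\mathbb R$, with absolute implied constants,
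\begin{align}
P_k&=\cP(k)\bigl(1+\bigO(|V|^{-1})\bigr)&&\text{if }|V|>V_0\text{ at }K=k,\label{Pas}\\
v_j&=\log\frac{\cQ(j+1)}{\cQ(j)}+\bigO\bigl(|V|^{-3}\ell^{-1}\bigr)&&\text{if }|V|>V_0\text{ at }K=j+\tfrac12.\label{vas}
\end{align}
\end{thm}

The proofs use no Riemann--Hilbert problem, and they are specific to the Gaussian weight. They rest on Gr\"unbaum's differential operator commuting with the Hermite kernel \cite{Gru} (see also \cite{BE}), recalled in Section \ref{secT}. Applying the WKB method to such an operator is a classical idea \cite{Sle,TW}. The link between zeros of Hankel determinants and Heine--Stieltjes polynomials is developed in \cite{BCG}. The shape of \eqref{P} and \eqref{mainas} is the one expected from the theory of two-cut matrix models \cite{BDE,Che,BG}, and the curve \eqref{R} appears in \cite{CD}.

Uniformity comes from two devices. We perform the WKB analysis on a single vertical line through the gap of the curve, so that turning points never have to be treated. We then integrate in $a$ from $-\infty$, where everything is explicit. Section \ref{seccurve} studies the curve, Section \ref{seclarge} proves \eqref{vas}, and Section \ref{secsmall} proves Theorem \ref{thmFH}. The remaining proofs are in Section \ref{secmain}.

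\subsection{Applications}

\subsubsection{From the Weibull to the Tracy--Widom tail}

For $0\le s\le1$, $F(t;s)$ is the probability that no point of the Airy process remains above $t$ after each point is removed with probability $s$. Replace \eqref{R} by
\[
R(z)=z^3+tz^2+Ez=z(z-z_2)(z-z_3),\qquad z_2\le z_3,\quad z_3\ge0 .
\]
Define $K\in[0,\infty)$, $V$, $\omega$, $\Delta$ by \eqref{periods}, omitting $z_1$. Put $L=\infty$, $K_*=\frac2{3\pi}(-t)_+^{3/2}$, and
\begin{equation}\label{PAi}
\cP(K)=\frac{2^{1/6}\sqrt\pi}{\omega^{1/2}\Delta^{1/6}}\exp\Bigl(\frac{tE}3+\frac{KV}2\Bigr)\times
\begin{cases}e^{\zeta'(-1)}\cG(K),&V>0,\\ \cG(K)^2,&V<0.\end{cases}
\end{equation}

\begin{cor}\label{corAi}
With these definitions, Theorems \ref{main} and \ref{thmP} hold for $F(t;s)$, for every $t\in\mathbb R$. Theorem \ref{thmFH} holds for $F(t;s)$, $t<0$, with $\Lambda=8|t|^{3/2}$.
\end{cor}

This gives $F(t;s)$ up to a factor $1+o(1)$ as $t\to-\infty$, uniformly for $0\le s<\infty$. For example, let $v|t|^{-3/2}$ stay in a compact subset of $(0,\frac{2\sqrt2}3)$, and choose $E$ so that $V=v$. Taylor's formula for $\log\cP$ turns \eqref{mainas} into
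\[
F(t;e^{-v})=\frac{2^{1/6}\sqrt\pi\,e^{2\zeta'(-1)}}{\omega^{1/2}\Delta^{1/6}}\,e^{tE/3-Kv/2}
\sum_{m\in\mathbb Z}e^{-\tau(m-K)^2/2}\,\bigl(1+\bigO(|t|^{-3/2})\bigr).
\]
At one end of the transition, $\cP(0)=2^{1/24}e^{\zeta'(-1)}|t|^{-1/8}e^{t^3/12}$ is the Tracy--Widom tail of \cite{DIK,BBD}. At the other end, for fixed $\beta$, we recover the formula of \cite[Conjecture 3]{BCI}. That formula is known for imaginary $\beta$ \cite{BB,CC}, and convergence in the open strip is also proved in \cite[Theorem 7.1]{Nik}.

\subsubsection{Counting GUE eigenvalues}

Formula \eqref{Pas} is a precise large deviation estimate for the number of eigenvalues above $a$. For $a=0$ the rate function $I$ was computed in \cite{MNSV}. For $a=0$ and $k=0$ we get $\cP(0)=3^{1/8-n^2/2}2^{-1/6}n^{-1/12}\cG(n)$, in agreement with \cite{DS}. Already for $n=1$ this equals $0.498\ldots$, while $P_0=\frac12$.

\medskip
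\noindent\emph{Conventions.} The constants $c,C>0$, and those implied in $\bigO$, $\lesssim$, $\asymp$, are absolute. We enlarge $V_0$ finitely many times. We write $\theta=z\,d/dz$. A dot or $\partial_a$ denotes the derivative in $a$ with $n$ and $K$ (or $j$) fixed. The reflection $a\mapsto-a$, $s\mapsto1/s$ exchanges $K$ and $L$, changes the signs of $E$ and $V$, maps $v_j$ to $-v_{n-1-j}$, and preserves $\omega,\Delta,\tau,\cP$. So it suffices to prove Theorems \ref{main} and \ref{thmP} for $V>0$.

\section{The commuting differential operator}\label{secT}

Let $\mathcal H\subset L^2(\mathbb R)$ consist of the functions $p(x)e^{-x^2/2}$ with $\deg p<n$. Let $M$ be the operator on $\mathcal H$ with quadratic form $\int_a^\infty f^2$. Its eigenvalues $\mu_j$ lie in $(0,1)$, and $D_n(s)=\det(1+(s-1)M)$. This gives the product in \eqref{D}, with $e^{v_j}=\mu_j/(1-\mu_j)$.

The $\mu_j$ are simple. Otherwise some eigenfunction $f$ would have $\deg p\le n-2$, and then
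\[
0=\langle(M-\mu)f,(x-a)f\rangle=\int(x-a)(1_{x>a}-\mu)f^2\,dx>0 .
\]

The operator $Tf=((x-a)f')'+(x-a)(2n-x^2)f$ acts on $p$ by
\begin{equation}\label{Tp}
p\mapsto(x-a)\bigl(p''-2xp'+(2n-1)p\bigr)+p'-xp .
\end{equation}
This sends $x^d$ to $2(n-1-d)x^{d+1}+\cdots$. So $T$ preserves $\mathcal H$, and its eigenfunctions have $\deg p=n-1$. Since $T$ is symmetric both in $L^2(\mathbb R)$ and in $L^2(a,\infty)$, it commutes with $M$. Hence the real orthonormal eigenfunctions $f_j$ of $M$ satisfy $Tf_j=\epsilon_jf_j$.

From now on we use the variable $z=x-a$, in which the eigenvalue equation is
\begin{equation}\label{ode}
\theta^2f_j=Rf_j,\qquad E=\epsilon_j .
\end{equation}
A solution analytic at $z=0$ is determined by its value there. So the $\epsilon_j$ are distinct, $f_j(0)\ne0$, and $f_j'(0)=\epsilon_jf_j(0)$. We label them so that $\epsilon_0>\dots>\epsilon_{n-1}$. We will see in Section \ref{seczeros} that the $v_j$ are then decreasing too. First order perturbation theory gives
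\begin{equation}\label{HF}
\dot\mu_j=-f_j(0)^2,\qquad \dot v_j=-\frac{f_j(0)^2}{\mu_j(1-\mu_j)}<0 .
\end{equation}

\begin{lem}\label{zeros}
The number $\epsilon_j$ is admissible. All zeros of $f_j$ are real, and exactly $j$ of them are positive. If $z_2>0$, then $f_j^2$ increases on $[0,z_2]$.
\end{lem}
\begin{proof}
By \eqref{ode}, $\theta(f\theta f)=(\theta f)^2+Rf^2$, which gives the last claim. Integrating this identity against $dz/z$ shows that $R$ takes negative values on both half-lines. Thus $\epsilon_j$ is admissible.

The zeros $x_i$ of $p$ are simple, and \eqref{Tp} gives $2\sum_{l\ne i}(x_i-x_l)^{-1}+(x_i-a)^{-1}=2x_i$. At a non-real zero with largest imaginary part, the two sides would have imaginary parts of opposite signs. So all zeros are real.

The Wronskian $f_j\theta f_{j+1}-f_{j+1}\theta f_j$ vanishes at $0$ and $\infty$. By Sturm's comparison theorem, $f_{j+1}$ has more positive zeros than $f_j$. These $n$ counts lie in $\{0,\dots,n-1\}$, which determines them.
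\end{proof}

In particular, $|f_j|$ increases along vertical lines as one moves away from the real axis. For $f=f_j$ and $\mu=\mu_j$, define
\begin{equation}\label{W}
S=\frac{\theta f}f,\qquad W(z)=\frac1{f(0)^2}\int_{\mathbb R}\frac{(1_{\xi>0}-\mu)f(\xi)^2}{\xi-z}\,d\xi .
\end{equation}

\begin{lem}\label{Wlem}
We have $\theta S+S^2=R$ and $\theta W-2SW=-1$.
\end{lem}
\begin{proof}
The first identity is \eqref{ode}. On each half-line the jump of $W$ is a multiple of $f^2$, so $\theta W-2SW$ has no jump. If $f(\xi_0)=0$, then $f/(\xi-\xi_0)\in\mathcal H$, so $W(\xi_0)=0$. Hence the poles of $S$ cancel. The density in \eqref{W} has total mass zero, so $W$ and $\theta W$ are $\bigO(z^{-2})$ at infinity. This bound is uniform up to the real axis, because the two half-lines of integration can be rotated. Finally $W=-\log z+\bigO(1)$ and $\theta W\to-1$ at $0$. Liouville's theorem completes the proof.
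\end{proof}

The following differential identity will fix the multiplicative constant.

\begin{prop}
We have
\begin{equation}\label{diffid}
\partial_a\Bigl(\log P_0+\tfrac12v_0+\tfrac12\log|\dot v_0|\Bigr)=\epsilon_0+\sum_{j\ge1}\frac{\dot v_j}{e^{v_0-v_j}-1}.
\end{equation}
\end{prop}
\begin{proof}
At fixed $x$, perturbation theory gives $\partial_af_0=-f_0(0)\sum_{j\ge1}f_j(0)f_j/(\mu_0-\mu_j)$. The point $x=a$ moves as well, and $f_0'(0)=\epsilon_0f_0(0)$. Therefore
\[
\tfrac12\partial_a\log|\dot\mu_0|=\partial_a\log|f_0(0)|=\epsilon_0+\sum_{j\ge1}\frac{\dot\mu_j}{\mu_0-\mu_j}.
\]
Now use $|\dot\mu_0|=|\dot v_0|e^{v_0}(1-\mu_0)^2$, $P_0=\prod_j(1-\mu_j)$, and
\[
\frac{\dot\mu_j}{\mu_0-\mu_j}=-\partial_a\log(1-\mu_j)+\frac{\dot v_j}{e^{v_0-v_j}-1}.\qedhere
\]
\end{proof}

\section{Analysis of the elliptic curve}\label{seccurve}

In this section $V>0$, and we write $z_1=-h$, $z_2=g$, $z_3=g+b$. Let $Y=\sqrt R$ be analytic off $[-h,0]\cup[g,g+b]$, with $Y=-z^2-az+n+\bigO(1/z)$ at infinity. It is positive on $(0,g)$. The function $Y/z+z+a$ is the Cauchy transform $\int\varrho(\xi)(z-\xi)^{-1}d\xi$ of the density $\varrho=\sqrt{(-R)_+}/(\pi|z|)$. Thus $\varrho$ has mass $K$ on $[g,g+b]$ and mass $L$ on $[-h,0]$.

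\subsection{Orders of magnitude}

Directly from the integrals,
\begin{equation}\label{size}
V\asymp g\sqrt{(g+h)(g+b)},\quad K\asymp b^2\sqrt{\frac{g+h+b}{g+b}},\quad L\asymp h\sqrt{(g+h)(g+h+b)} .
\end{equation}
Moreover $dK/dE=-\omega/2\pi$ and $dV/dE=\int_0^gdz/Y$. With $\mathbf K$ the complete elliptic integral of parameter $\mathsf m$, this gives
\begin{equation}\label{ellK}
\mathsf m=\frac{hb}{(g+h)(g+b)},\qquad \omega=\frac{2\mathbf K(\mathsf m)}{\sqrt{(g+h)(g+b)}},\qquad
\tau=2\pi\frac{\mathbf K(1-\mathsf m)}{\mathbf K(\mathsf m)} .
\end{equation}
We compare $h$ and $b$ with $g$ in \eqref{size}. This shows that $\min(1,K/V)\asymp b^2/(g+b)^2$ and $\min(1,L/V)\asymp h/(g+h)$, and that $e^\ell\asymp1+\min(h,b)/g\asymp(1-\mathsf m)^{-1}$. The behavior of $\mathbf K$ at $0$ and $1$ now gives
\begin{equation}\label{size2}
\omega\asymp\frac{g\ell}V,\qquad \frac1\tau=\frac\ell{2\pi^2}+\bigO(1),\qquad
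q\asymp\mathsf m^2\asymp\min\Bigl(1,\frac KV\Bigr)\min\Bigl(1,\frac LV\Bigr)^2 .
\end{equation}
Hence $1/\ell\lesssim\tau\lesssim1/\ell+\log_+(V/K)+\log_+(V/L)$. Integrating the upper bound, and using $V\ell\lesssim V+\min(K,L)$, we obtain the following \emph{slow variation} property. When $K$ moves in $[0,n]$ by at most $cV\ell$, $V$ changes by at most a factor $2$ and $\ell$ by a bounded factor.

\subsection{Analytic dependence on $K$}

Let $\gamma$ be the line $\Re z=g/2$, oriented downwards. Let $\oint$ denote integration along $\gamma$, closed by a large arc on the right. For $z\in\gamma$ and real $\xi\notin(0,g)$ we have $|z-\xi|\ge|z|$, hence $|z-\xi|\asymp|z|+|\xi|$. Therefore
\begin{equation}\label{Ybound}
|Y(z)|\asymp|z|\sqrt{(|z|+h)(|z|+b)}\gtrsim V|z|/g,\qquad z\in\gamma .
\end{equation}
We have $K=\frac1{2\pi i}\oint Y\,dz/z$. Its second order WKB correction is
\[
\tilde K=\frac1{2\pi i}\oint Y_1\frac{dz}z,\qquad Y_1=\frac{\theta^2R}{8Y^3}-\frac{5(\theta R)^2}{32Y^5},
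\]
and we put $\tilde E=-\tilde KE_K$. Here and below a subscript $K$ denotes a derivative. Integration by parts shows that
\begin{equation}\label{parts}
\tilde K=\frac1{2\pi i}\oint\frac{\theta^2R}{48Y^3}\frac{dz}z,\qquad
\frac{d(K+\tilde K)}{dE}=\frac1{2\pi i}\int_\gamma\Bigl(\frac1{2Y}-\frac{Y_1}{2Y^2}\Bigr)dz .
\end{equation}

\begin{lem}\label{cauchy}
Around each $K\in[0,n]$ with $V>0$, the functions $E$ and $\tilde K$ extend analytically to a disk of radius $cV\ell$. In this disk, with $V,\omega,\ell$ evaluated at the center, $|E_K|\asymp1/\omega$ and, for fixed $i\ge0$,
\begin{equation}\label{der}
|\partial_K^{i+2}E|\lesssim\frac1{\omega\ell(V\ell)^{i+1}},\qquad
|\partial_K^i\tilde K|\lesssim\frac1{V(V\ell)^i},\qquad
|\partial_K^i\tilde E|\lesssim\frac1{\omega V(V\ell)^i}.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{Ybound}, a complex change of $E$ of size $cV^2/g$ multiplies $R$ by $1+\bigO(c)$ on the contour. So $K$ and $\tilde K$ are analytic in this disk, with $|d^2K/dE^2|\lesssim g^2/V^3$ and $|\tilde K|\lesssim1/V$. Since $\omega\asymp g\ell/V$, we get $dK/dE=-\frac\omega{2\pi}(1+\bigO(c/\ell))$ there. Invert the map $E\mapsto K$ and apply Cauchy's estimates.
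\end{proof}

\subsection{Dependence on $a$}

\begin{lem}
We have
\begin{equation}\label{dots}
\dot V=E_K=-\frac{2\pi}\omega,\qquad \dot I=-E,\qquad \partial_a\log q=E_{KK},\qquad \partial_a\log\Delta=-12\tilde E .
\end{equation}
\end{lem}
\begin{proof}
In this proof, subscripts $a$ and $E$ denote partial derivatives in the variables $(a,E)$. Let $\phi=z^2+az$ and $\langle\varphi\rangle=\frac1{2\pi i}\oint\varphi\,dz/Y$. Then $R_E=z$ and $R_a=2z\phi$, so $K_E=\frac12\langle1\rangle$ and $K_a=\langle\phi\rangle$.

The differential $\phi\,dz/Y$ has no residues. Legendre's relation (the bilinear relation for $dz/Y$ and $\phi\,dz/Y$) says that $V_aK_E-V_EK_a$ is constant. Its limit as $b\to0$ is
\[
\frac1{\sqrt{g(g+h)}}\int_0^g\frac{z+h/2}{\sqrt{z(z+h)}}\,dz=1 .
\]
Thus $\dot V=1/K_E$. The next two formulae follow, because $E(K_*)=0$ and $V(K_*)\dot K_*=0$.

For the last one, let an index $i\in\{0,1,2,3\}$ denote evaluation at $z_i$. Integrating the exact form $d(Y/(z-z_i))$ gives $\langle(z-z_i)^{-1}\rangle=2\langle\phi-\phi_i\rangle/R_i'$. Expand $\theta^2R/(zR)$ in partial fractions in \eqref{parts}. Since $\sum_i1/R_i'=\sum_i\phi_i/R_i'=0$, we get
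\[
48\tilde K=\sum_i\Bigl(1+\frac{z_iR_i''}{R_i'}\Bigr)\frac{2\langle\phi-\phi_i\rangle}{R_i'}
=2\sum_i\frac{z_iR_i''}{R_i'^2}\,(K_a-2\phi_iK_E).
\]
On the other hand $d\log\Delta=\sum_i\frac{R_i''}{2R_i'}dz_i$, so
\[
(\log\Delta)_E=-\frac12\sum_i\frac{z_iR_i''}{R_i'^2},\qquad(\log\Delta)_a=-\sum_i\frac{z_i\phi_iR_i''}{R_i'^2}.
\]
Hence $12\tilde K=K_E(\log\Delta)_a-K_a(\log\Delta)_E=K_E\,\partial_a\log\Delta$.
\end{proof}

Jacobi's formula $q^{1/4}\prod(1-q^m)^6=2\sqrt{\mathsf m(1-\mathsf m)}\,(\mathbf K/\pi)^3$ and \eqref{ellK} show that $\prod(1-q^m)$ is a constant multiple of $q^{-1/24}\omega^{1/2}\Delta^{1/12}$. So \eqref{dots} gives
\begin{equation}\label{dotP}
\partial_a\log(\omega^{1/2}\cP)=E+2\tilde E,\qquad \partial_a\log\cQ=E+\tilde E-\tfrac1{24}E_{KK}.
\end{equation}
By continuity this holds also at $K=0,n$. Put $\hat v_j=\log(\cQ(j+1)/\cQ(j))$. If $V>V_0$ at $K=j+\frac12$, Taylor's formula and \eqref{der} give, at this point,
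\begin{equation}\label{dothat}
\partial_a\hat v_j=E_K+\tilde E_K+\bigO(\omega^{-1}V^{-4}\ell^{-1}).
\end{equation}

\subsection{Integration from $a=-\infty$}

Fix $n$ and let $a\to-\infty$. Then $V(K)\ge V(n)=2\int_a^{-\sqrt{2n}}\sqrt{x^2-2n}\,dx\to\infty$, so $h/g\to0$ and $b/g\to0$. It follows that
\begin{equation}\label{lim1}
\begin{gathered}
g\sim|a|,\qquad b\sim\sqrt{8K},\qquad h\sim2L/|a|,\\
\omega\sim\frac\pi{|a|},\qquad \Delta\sim\sqrt{32K}\,L|a|^3,\qquad q\sim\Bigl(\frac{\mathsf m}{16}\Bigr)^2\sim\frac{KL^2}{8a^6}.
\end{gathered}
\end{equation}
The potential $U(z)=(z+a)^2-2\int\log|z-\xi|\varrho(\xi)d\xi$ is constant on each band, and $U'=-2Y/z$ on $(0,g)$. Thus $V=U(0)-U(g+b/2)$, where $g+b/2+a=h/2\to0$. After rescaling, $\varrho$ tends to a semicircle law on $[g,g+b]$, and to a multiple of $\sqrt{(z+h)/|z|}$ on $[-h,0]$. Hence, uniformly in $K$,
\begin{equation}\label{lim2}
V=a^2+2(L-K)\log|a|-2L\log\frac L{2e|a|}+K\log\frac K{2e}+o(1).
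\end{equation}
Inserting \eqref{lim1} and \eqref{lim2} into \eqref{P}, we find, with $L=n-k$,
\begin{equation}\label{lim3}
\cQ(k)\sim\cP(k)\sim\frac{G(k+1)G(L+1)^2}{(2\pi)^{L/2}G(n+1)}\,2^{(n^2-k^2)/2}\,\frac{|a|^{2kL}e^{-La^2}}{(2|a|)^{L^2}}\sim P_k .
\end{equation}
For the last equivalence, substitute $x_i=a-u_i/(2|a|)$ for the $L$ eigenvalues below $a$ in the integral for $P_k$. By dominated convergence, the integral factors into $H_k(a,0)$ and the Laguerre partition function $G(L+1)^2$.

By \eqref{dots}, $V$ decreases with $a$ and $da/\omega=-dV/2\pi$. When $V$ is multiplied by $r\ge1$ at fixed $K$, $1/\ell$ is multiplied by at most $1+\log r$. So for fixed $i>0$ and $l\ge0$,
\begin{equation}\label{integ}
\dot\varphi=\bigO(\omega^{-1}V^{-i-1}\ell^{-l})\text{ on }(-\infty,a]\quad\Longrightarrow\quad
\varphi(a)=\varphi(-\infty)+\bigO(V^{-i}\ell^{-l}).
\end{equation}

\begin{lem}
Let $\hat q(j)=\cP(j+1)\cP(j-1)/\cP(j)^2$. Where $V>V_0$,
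\begin{gather}
q\le e^{-c/\ell},\qquad |q_K|\lesssim V^{-1}\ell^{-3},\qquad \hat q(j)=q(j)\bigl(1+\bigO((V\ell)^{-2})\bigr),\label{qest}\\
\hat v_j=\log\frac{\cP(j+1)}{\cP(j)}+\bigO\Bigl(\frac1{V\ell}\Bigr)=V(j+\tfrac12)+\bigO\Bigl(\frac1\ell\Bigr).\label{vest}
\end{gather}
\end{lem}
\begin{proof}
The first bound follows from \eqref{size2}. By \eqref{der}, \eqref{dots}, \eqref{lim1} and \eqref{integ},
\begin{equation}\label{logq}
\partial_K\log\frac q{KL^2}=\int_{-\infty}^aE_{KKK}\,da=\bigO(V^{-1}\ell^{-3}).
\end{equation}
Also $q/\min(K,L)\lesssim e^{-\ell}/V$ by \eqref{size2}. This bounds $q_K$.

For $j=0,n$, both $q(j)$ and $\hat q(j)$ vanish. For other $j$, let $\nabla^2$ be the second difference at $K=j$. The function $\varphi=\nabla^2\log(\omega^{1/2}\cP)-\log q(j)$ vanishes at $a=-\infty$, by \eqref{lim1} and \eqref{lim3}. Its derivative is $\nabla^2E-E_{KK}+2\nabla^2\tilde E=\bigO(\omega^{-1}V^{-3}\ell^{-2})$. Since $\nabla^2\log\omega=\bigO((V\ell)^{-2})$ by \eqref{der}, the rest of \eqref{qest} follows.

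The first equality in \eqref{vest} holds because $|\partial_q\log\prod(1-q^m)|\lesssim\ell^2$. For the second, apply \eqref{integ} and \eqref{dothat} to $\hat v_j-V(j+\frac12)$. By \eqref{lim2}, \eqref{lim3} and Stirling's formula, its value at $-\infty$ is $\bigO(1/K+1/L)=\bigO(1/\ell)$, where $K=j+\frac12$.
\end{proof}

\section{Asymptotics of the large $v_j$}\label{seclarge}

\subsection{WKB expansion on a vertical line}

Take $f=f_j$ and $E=\epsilon_j$. Let $Y=\sqrt R\sim-z^2$ and $\hat Y=Y+Y_1$. The next lemma does not assume $V>0$.

\begin{lem}\label{WKB}
Consider a vertical line or half-line on which $|R|$ exceeds a large absolute constant, and on which $|z-\xi|\ge|z|$ for every zero $\xi$ of $fR$. Then, in the disks of radius $|z|/4$ around its points $z$,
\begin{equation}\label{Sas}
S=\hat Y-\tfrac12\theta\log\hat Y+\bigO(|Y|^{-3}).
\end{equation}
\end{lem}
\begin{proof}
Let $\xi_i$ be the zeros of $f$, and let $A(z)=1+\sum|z-\xi_i|^{-2}$. From $S/z=\sum(z-\xi_i)^{-1}-z-a$ and Lemma \ref{zeros} we get
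\[
|\theta S|\le|S|+|z|^2A,\qquad \Im(S/z)=-A\,\Im z .
\]
On the imaginary axis this gives $|z|^2A\le|S|$. The Riccati equation then gives $|S|\le|Y|+2$ there.

Let $w$ lie in one of the disks of radius $|z|/2$. Then $|w-\xi|\asymp|w|+|\xi|$ for all zeros $\xi$ of $fR$. So $A$ and $|Y|$ are comparable at $w$ and at $i|w|$. Consequently $|S^2-R|\lesssim|S|+|Y|$ at $w$, which means $S=\pm Y+\bigO(1)$. The sign is constant by continuity, and it is $+$ at infinity.

Let $\hat S=\hat Y-\frac12\theta\log\hat Y$. The definition of $Y_1$ gives $\theta\hat S+\hat S^2=R+\bigO(|Y|^{-2})$. Thus
\[
(S+\hat S)(S-\hat S)=-\theta(S-\hat S)+\bigO(|Y|^{-2}).
\]
Start from $S-\hat S=\bigO(1)$ and apply Cauchy's estimate three times on shrinking disks. Each step gains a factor $|Y|^{-1}$.
\end{proof}

\begin{prop}\label{quant}
If $V>V_0$ at $K=j+\frac12$, then at this point
\begin{equation}\label{quanteq}
\epsilon_j=E+\tilde E+\bigO(\omega^{-1}V^{-3}),\qquad \dot v_j=E_K+\tilde E_K+\bigO(\omega^{-1}V^{-4}\ell^{-1}).
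\end{equation}
\end{prop}
\begin{proof}
Let $K^\circ$ be the value of $K$ at $E=\epsilon_j$. Assume first that $V(K^\circ)$ is large, and use the curve with this value of $E$. By Lemma \ref{zeros} and \eqref{Ybound}, Lemma \ref{WKB} applies on $\gamma$.

The argument principle gives $j=\frac1{2\pi i}\oint S\,dz/z$. The difference $S-\hat S$ vanishes at infinity, and $\hat Y$ has winding number $1$ along the contour. So \eqref{Sas} and \eqref{Ybound} give
\begin{equation}\label{BS}
j+\tfrac12=K^\circ+\tilde K(K^\circ)+\bigO(V^{-3}).
\end{equation}

Next, $\hat W=1/(2\hat Y)$ satisfies $\theta\hat W-2\hat S\hat W=-1$ exactly. Hence $\theta\hat W-2S\hat W=-1+r$ with $r=\bigO(|Y|^{-4})$. By Lemma \ref{Wlem}, the function $Z=W-\hat W-r/(2S)$ satisfies $f^2\theta(Z/f^2)=\bigO(|Y|^{-5})$. Integrate along each half of $\gamma$ from infinity, using the monotonicity of $|f|$. The result is
\begin{equation}\label{Was}
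W=\frac1{2Y}-\frac{Y_1}{2Y^2}+\bigO(|Y|^{-5})\qquad\text{on }\gamma .
\end{equation}
In particular the jump of $W$ at $g/2$, which is $2\pi i(1-\mu)f(g/2)^2/f(0)^2$, is $\bigO(V^{-5})$. Since $f^2$ increases on $[0,g]$, \eqref{W} and \eqref{HF} give
\[
\frac1{2\pi i}\int_\gamma W\,dz=-\frac{1-\mu}{f(0)^2}\int_{g/2}^\infty f^2\,d\xi=\frac1{\dot v_j}+\bigO(gV^{-5}).
\]
Comparing with \eqref{Was} and \eqref{parts}, and using $g\asymp\omega V/\ell$, we obtain
\begin{equation}\label{BS2}
\dot v_j=\frac{E_K(K^\circ)}{1+\tilde K_K(K^\circ)}\bigl(1+\bigO(V^{-4}\ell^{-1})\bigr).
\end{equation}
By \eqref{BS} and \eqref{der}, $K^\circ=K-\tilde K(K)+\bigO(V^{-3})$ with $K=j+\frac12$. Expanding $\epsilon_j=E(K^\circ)$ and \eqref{BS2} around $K$ with the bounds \eqref{der} gives \eqref{quanteq}.

It remains to justify the assumption. It holds for $a$ near $-\infty$. As long as it holds, \eqref{BS} and slow variation give $V(K^\circ)\ge\frac12V(j+\frac12)$. By continuity in $a$, it therefore persists while $V(j+\frac12)>V_0$.
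\end{proof}

\subsection{Proof of \eqref{vas}}\label{seczeros}

By \eqref{quanteq}, \eqref{dothat} and \eqref{integ},
\[
v_j=\hat v_j+c_j+\bigO(V^{-3}\ell^{-1}),
\]
where $c_j$ does not depend on $a$. By \eqref{lim3}, $\hat v_j-\hat v_{j+1}\to+\infty$ as $a\to-\infty$, so the same is true of $v_j-v_{j+1}$. Since the $\mu_j$ are always simple, $v_0>\dots>v_{n-1}$ for all $a$. Moreover, \eqref{D} now gives $P_{j+1}/P_j\sim e^{v_j}$ as $a\to-\infty$. Comparing with \eqref{lim3}, we find $c_j=0$. \qed

\subsection{The multiplicative constant}

\begin{prop}\label{Qprop}
Let $Q_k=P_0e^{v_0+\dots+v_{k-1}}$. If $V(k)>V_0$, then $Q_k=\cQ(k)(1+\bigO(1/V(k)))$.
\end{prop}
\begin{proof}
Since $1/\ell\lesssim\tau=-V_K$, the errors in \eqref{vas} for $j<k$ add up to $\bigO(V(k)^{-2})$. As $V(0)\ge V(k)$, it is enough to treat $k=0$, where $Q_0=P_0$ and $\cQ(0)=\cP(0)$. All functions of $K$ are now evaluated at $K=0$, where $\ell=\log3$.

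We first record an algebraic identity. At $K=0$ we have $b=0$, $2a=h-2g$ and $8n=h^2+4gh$. With $d=g+h$, this gives $\dot h=h/d$ and $\dot g=-(2g+h)/(2d)$. From $K\sim\frac18b^2\sqrt{d/g}$ as $b\to0$ we get
\[
E=hg^2,\quad \omega=\frac\pi{\sqrt{gd}},\quad \lim_{K\to0}\frac\Delta{\sqrt K}=\sqrt8\,hg^{9/4}d^{7/4},\quad q_K=\frac{h^2}{32g^{3/2}d^{5/2}} .
\]
By \eqref{dots}, $E_{KK}=\partial_a\log q_K$, and we find
\begin{align*}
32gd^2\,\dot\omega/\omega&=32g^2+16gh+8h^2,& 32gd^2\,\tilde E&=8g^2+4gh+3h^2,\\
32gd^2\cdot\tfrac18E_{KK}&=24g^2+12gh+3h^2,& 32gd^2\,E_Kq_K&=-2h^2 .
\end{align*}
Hence
\begin{equation}\label{alg}
E_Kq_K-\tfrac18E_{KK}=\tilde E-\dot\omega/\omega .
\end{equation}

We now evaluate \eqref{diffid}, writing $\approx$ for equality up to $\bigO(\omega^{-1}V^{-2})$. By \eqref{quanteq} and \eqref{der},
\[
\epsilon_0\approx E+\tfrac12E_K+\tfrac18E_{KK}+\tilde E,\qquad \dot v_0\approx E_K+\tfrac12E_{KK}.
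\]
For $1\le j\le\min(3,n-1)$, \eqref{vas}, \eqref{qest} and \eqref{vest} give $e^{v_j-v_{j-1}}=q(j)(1+\bigO(1/V))\lesssim1/V$. By \eqref{logq} and \eqref{size2},
\[
q(1)=q_K\,(1-1/n)^2(1+\bigO(1/V))=q_K+\bigO(V^{-2}).
\]
So the terms with $j\le2$ in \eqref{diffid} have sum $\approx E_Kq_K$. This includes the case $n=1$, where $q(1)=0$. Since $\partial_a\log P_0=\sum\mu_j|\dot v_j|$, the remaining terms have sum at most
\[
2e^{-v_0}(1+e^{v_3})\sum_j\mu_j|\dot v_j|\lesssim V^{-3}\,\partial_a\log P_0
\]
in modulus. With \eqref{alg} and \eqref{dotP}, we arrive at
\begin{equation}\label{anchor}
\partial_a\Bigl(\log\frac{P_0}{\cP(0)}+\frac12\log\frac{\omega|\dot v_0|}{2\pi}\Bigr)=\bigO(\omega^{-1}V^{-2})+\bigO(V^{-3})\,\partial_a\log P_0 .
\end{equation}
The second logarithm on the left is $\bigO(1/V)$. The explicit formulae above give $|\partial_a\log\cP(0)|\lesssim V/\omega$. Integrate \eqref{anchor} over an interval of $a$ on which $V$ changes by a factor $2$. This shows first that the increasing function $\log P_0$ changes by $\bigO(V^2)$. It then shows that $\log(P_0/\cP(0))$ changes by $\bigO(1/V)$. Summing over such intervals from $a=-\infty$, where \eqref{lim3} holds, completes the proof.
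\end{proof}

\section{Asymptotics of the small $v_j$ and proof of Theorem \ref{thmFH}}\label{secsmall}

\subsection{Quantization condition}

For $|\lambda|<1$ and $\Lambda$ large, let $B=\frac1{50}\log\Lambda$ and
\[
\nu(u)=K_*-\frac{u\log\Lambda}{2\pi^2}+\frac1{2\pi i}\log\frac{\Gamma(\frac12+\frac{iu}{2\pi})}{\Gamma(\frac12-\frac{iu}{2\pi})}.
\]
For $|\Re u|\le2B$ and $|\Im u|\le2$ we have $\nu'(u)=-\frac1{2\pi^2}\log\Lambda+\bigO(\log B)$. The following is an analogue of Slepian's formula for prolate eigenvalues \cite{Sle}.

\begin{prop}\label{small}
If $|v_j|\le B$, then $\nu(v_j)=j+\frac12+\bigO(\Lambda^{-1/5})$.
\end{prop}
\begin{proof}
Let $\rho=\sqrt{2n-a^2}$, so that $\Lambda=4\rho^3/\sqrt{2n}\le4\rho^2$. Put $\eta=\epsilon_j/(2\rho)$, $z=iy/\rho$ with $y>0$, and $\varphi(y)=f_j(z)/f_j(0)$. Then $\theta=y\,d/dy$, and $\theta^2\varphi=R\varphi$ with
\[
R=R_0-\frac{2ia}{\rho^3}y^3+\frac{y^4}{\rho^4},\qquad R_0=y^2+2i\eta y .
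\]
The corresponding solution for $R_0$ is $\varphi_0=e^{-y}\mathrm M(\alpha,1,2y)$, where $\alpha=\frac12+i\eta$ and $\mathrm M,\mathrm U$ are Kummer's functions \cite[Chapter 13]{DLMF}.

We have $\theta^2|\varphi|^2\ge2y^2|\varphi|^2$. So $|\varphi|$ increases and $|\varphi|^2\ge1+y^2/2$, and the same holds for $\varphi_0$. The identity $\varphi\varphi_0\,\theta\log(\varphi/\varphi_0)=\int_0^y(R-R_0)\varphi\varphi_0\,dy/y$ then gives, for every $\eta$,
\begin{equation}\label{comp}
\log(\varphi/\varphi_0)=\bigO(y^3/\Lambda),\qquad 0\le y\le y_0:=\Lambda^{1/4}.
\end{equation}

By Lemma \ref{Wlem}, $W=\varphi^2\int_y^\infty dy/(y\varphi^2)$. By \eqref{W}, $\Im W\to\pi(\frac12-\mu_j)$ as $y\to0$. For the model, the Wronskian of $\mathrm M$ and $\mathrm U$ gives, as $y\to0$,
\[
\int_y^\infty\frac{dy}{y\varphi_0^2}=\Gamma(\alpha)\frac{\mathrm U(\alpha,1,2y)}{\mathrm M(\alpha,1,2y)}=-\log2y-\psi(\alpha)+2\psi(1)+o(1),
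\]
where $\psi=\Gamma'/\Gamma$ and $\Im\psi(\alpha)=\frac\pi2\tanh\pi\eta$. The parts of both integrals beyond $y_0$ are $\bigO(y_0^{-2})$. So \eqref{comp} gives $\mu_j=\frac12+\frac12\tanh\pi\eta+\bigO(\Lambda^{-1/4})$, and therefore
\begin{equation}\label{eta}
2\pi\eta=v_j+\bigO(e^B\Lambda^{-1/4}).
\end{equation}

We now compute the continuous argument of $\varphi$ as $y\to\infty$ in two ways. By Lemma \ref{zeros},
\begin{equation}\label{arg}
\arg\varphi=\tfrac\pi2(n-1-2j)-ay/\rho+o(1).
\end{equation}
On the other hand, Euler's integral for $\mathrm M$ gives
\[
\varphi_0=\frac{e^y(2y)^{\alpha-1}}{\Gamma(\alpha)}\Bigl(1+\bigO\Bigl(\frac{(1+|\eta|)e^{\pi|\eta|/2}}y\Bigr)\Bigr).
\]
Hence $\arg\varphi(y_0)=\eta\log2y_0-\arg\Gamma(\alpha)+\bigO(\Lambda^{-1/5})$. The branch is fixed by continuity in $\eta$ from $\eta=0$, where $\varphi_0>0$.

For $y\ge y_0$ we have $\Re R\ge y^2$, so Lemma \ref{WKB} applies. With $Y_*=\frac y\rho\sqrt{2n-(a+iy/\rho)^2}$, it gives
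\[
\theta\log\varphi=Y_*+\frac{i\eta y}{Y_*}-\frac14\theta\log R+\bigO\Bigl(\frac{1+\eta^2}y\Bigr).
\]
The last two terms contribute $\bigO(\Lambda^{-1/5})$ to the argument. The first two have elementary integrals:
\begin{align*}
\Im\int_{y_0}^yY_*\frac{dy}y&=\frac{\pi n}2-\pi K_*-\frac{ay}\rho+\bigO\Bigl(\frac{y_0^2}\Lambda\Bigr)+o(1),\\
\Re\int_{y_0}^\infty\frac{dy}{Y_*}&=\log\frac\Lambda{2y_0}+\bigO\Bigl(\frac{y_0}\Lambda\Bigr).
\end{align*}
Comparison with \eqref{arg} gives $j+\frac12=\nu(2\pi\eta)+\bigO(\Lambda^{-1/5})$. Now use \eqref{eta}.
\end{proof}

\subsection{The counting function}

Let $N(u)=\#\{j:v_j>u\}$ and $\ell_*=\log(3+\min(K_*,n-K_*))$. Note that $\min(K_*,n-K_*)\asymp\Lambda$ for $|\lambda|<1$.

\begin{lem}\label{count}
For all $n$, $a$ and $u\in\mathbb R$, with $r=2+|u|$,
\begin{equation}\label{counteq}
N(u)=N_0(u)+\bigO(1)=K_*-\frac{\ell_*u}{2\pi^2}+\bigO(r\log r).
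\end{equation}
Moreover $\ell=\ell_*+\bigO(\log(2+|V|))$ whenever $|V|\ge1$.
\end{lem}
\begin{proof}
Let $X(u)=3+\min(N_0,n-N_0)$. By \eqref{size2} and reflection,
\[
-N_0'(u)=\frac{\log X(u)}{2\pi^2}+\bigO\bigl(1+\bigl|\log|u|\bigr|\bigr).
\]
This is also true where $N_0$ is constant. Thus $|(\sqrt X)'|\lesssim1+|\log|u||$. As $N_0(0)=K_*$, we get $\log X(u)=\ell_*+\bigO(\log r)$. This gives the claim on $\ell$ and, after integration, the second equality in \eqref{counteq}.

By monotonicity, the first equality follows if $N_0(v_j)=j+\bigO(1)$ for every $j$. If $|V(j+\frac12)|>V_0$, this follows from \eqref{vas}, \eqref{vest}, slow variation and $\tau\gtrsim1/\ell$.

Suppose that $|V(j+\frac12)|\le V_0$. Then $v_j=\bigO(1)$. Indeed, $v_j$ and $V(j+\frac12)$ both decrease with $a$, and they differ by $\bigO(1)$ when $V(j+\frac12)=\pm2V_0$. If $\ell_*$ is bounded, then $j$ and $N_0(v_j)$ are both $K_*+\bigO(1)$. If $\ell_*$ is large, then $N_0(v_j)=\nu(v_j)+\bigO(1)$, and Proposition \ref{small} applies.
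\end{proof}

\subsection{Proof of Theorem \ref{thmFH}}

Let $|v|\le B/4$, and suppose first that $-\frac12<\Re\beta\le0$. With $\chi(u)=\log\frac{1+se^u}{1+e^u}$, \eqref{D} reads
\[
\log D_n(s)=\int_{\mathbb R}\chi'(u)N(u)\,du .
\]
The function $\chi'$ is $\bigO(e^{|v|-|\Re u|})$ for $|\Re u|\ge|v|+1$. Its only possible pole in $|\Im u|<\pi$ is $u_*=2\pi i\beta+\pi i$, with residue $1$. Let $u_j\in[-2B,2B]$ solve $\nu(u_j)=j+\frac12$. Assume for now that $|u_*-u_j|\ge1/\log\Lambda$ for all $j$.

By \eqref{counteq}, $N(B)<\nu(B/2)-1$ and $N(-B)>\nu(-B/2)+1$. So by Proposition \ref{small}, $N=\lfloor\nu+\frac12\rfloor$ on $[-B/2,B/2]$, except within $\bigO(\Lambda^{-1/5})$ of the $\bigO(\log^2\Lambda)$ points $u_j$. Outside this interval $N-\nu=\bigO(|u|\log|u|)$. Therefore
\begin{equation}\label{AP}
\log D_n(s)=\int_{\mathbb R}\chi'\nu\,du+\frac1{2\pi i}\int_{-B/2}^{B/2}\chi'\Bigl(\log(1+e^{-2\pi i\nu})-\log(1+e^{2\pi i\nu})\Bigr)du+\bigO(\Lambda^{-c}).
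\end{equation}

The first integral equals $\log\cF(\beta)$. By analyticity it suffices to check this for $s=e^{-v}$, and both sides vanish at $v=0$. The $v$-derivative of the integral is $-\int\nu(v+2\pi\eta)\frac{\pi\,d\eta}{2\cosh^2\pi\eta}$. This equals $\partial_v\log\cF$ because of the identity
\[
\int_{\mathbb R}\log\Gamma(\tfrac12+w+i\eta)\frac{\pi\,d\eta}{2\cosh^2\pi\eta}=(\log G)'(1+w),\qquad w\in i\mathbb R .
\]
To prove the identity, integrate $\log G(1+w+\xi)/\sin^2\pi\xi$ around the strip $|\Re\xi|\le\frac12$.

In the second integral of \eqref{AP}, move the term with $e^{2\pi i\nu}$ down to $\Im u=-1$. Move the other term up to $\Im u=2$ if $\Im u_*\le\frac32$, and to $\Im u=1$ otherwise. The exponentials have modulus less than $1$ in the respective rectangles, and at most $\Lambda^{-1/4}$ on the new horizontal sides. The vertical sides contribute $\bigO(e^{-B/4})$. If the pole is crossed, it contributes $\log(1+e^{-2\pi i\nu(u_*)})$, and $e^{-2\pi i\nu(u_*)}=\cF(\beta+1)/\cF(\beta)$ by \eqref{ratio}. If it is not crossed, this ratio is $\bigO(\Lambda^{-c})$. In both cases
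\begin{equation}\label{two}
D_n(s)=\bigl(\cF(\beta)+\cF(\beta+1)\bigr)\bigl(1+\bigO(\Lambda^{-c})\bigr).
\end{equation}

By continuity this extends to $\Re\beta=-\frac12$. By complex conjugation and the periodicity of $D_n$ in $\beta$, it extends to $-1\le\Re\beta\le0$, still outside the disks $|u_*-u_j|<1/\log\Lambda$. These disks are disjoint, and $|\cF(\beta+1)|\asymp|\cF(\beta)|$ on them. The maximum principle for $(D_n-\cF(\beta)-\cF(\beta+1))/\cF(\beta)$ shows that this function is $\bigO(\Lambda^{-c})$ inside them too. With \eqref{ratio}, this proves \eqref{FHas} for $-\frac12\le\Re\beta\le0$. Conjugation gives the other half of the strip. \qed

\section{Asymptotics of the Hankel determinant}\label{secmain}

\subsection{Proof of Theorem \ref{main}}

Let $V=V(k)>V_0$. By \eqref{D},
\begin{equation}\label{prod}
D_n(s)=Q_ks^k\,\Phi,\qquad \Phi=\prod_{m\ge0}(1+x_m)(1+y_m),
\end{equation}
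where $x_m=se^{v_{k+m}}$ and $y_m=s^{-1}e^{-v_{k-1-m}}$, and terms with an index out of range are zero. Let $\tilde\Phi$ be the same product formed with $\tilde x_m=x(xy)^m$ and $\tilde y_m=y(xy)^m$. Since $xy=\hat q(k)$, \eqref{qest} and Proposition \ref{Qprop} give
\begin{equation}\label{Qtheta}
Q_k=\cP(k)\prod_{m\ge1}\bigl(1-(xy)^m\bigr)\,\bigl(1+\bigO(1/V)\bigr).
\end{equation}
In view of \eqref{theta}, it remains to compare $\Phi$ with $\tilde\Phi$.

The choice of $k$ means that $v\ge V(k+\frac12)$ if $k<n$, and $v\le V(k-\frac12)$ if $k>0$. So \eqref{qest} and \eqref{vest} give
\begin{equation}\label{xy}
|x|,|y|\le e^{C/\ell},\qquad 0\le xy\le e^{-c/\ell}.
\end{equation}
We claim that, with $m_0=\lfloor cV\ell\rfloor$,
\begin{equation}\label{claim}
|x_m-\tilde x_m|\lesssim\frac{e^{-cm/\ell}}{V\ell}\quad(m\le m_0),\qquad \sum_{m>m_0}|x_m-\tilde x_m|\lesssim e^{-cV},
\end{equation}
and likewise for $y_m$. We treat $x_m$, with $k<n$; the argument for $y_m$ is the same.

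For $m\le m_0$, slow variation, \eqref{vas} and \eqref{vest} give
\[
x_m=x\,\hat q(k+1)\cdots\hat q(k+m)\Bigl(1+\bigO\Bigl(\frac1{V\ell}\Bigr)\Bigr),
\]
where $\hat q(j)=0$ for $j\ge n$. By \eqref{qest}, each $\hat q(k+i)$ is at most $e^{-c/\ell}$ and differs from $xy$ by $\bigO(iV^{-1}\ell^{-3}+(V\ell)^{-2})$. Hence $|x_m-\tilde x_m|\lesssim(V\ell)^{-1}(1+m/\ell)^2e^{-cm/\ell}$, which gives the first bound.

The sequences $x_m/x$ and $\tilde x_m/x$ are nonnegative and nonincreasing, and they are at most $e^{-cV}$ for $m\ge m_0$. Let $u_0=\log(\cP(k+1)/\cP(k))$ and $w\ge cV$. The numbers of their terms exceeding $e^{-w}$ are, respectively,
\[
N(u_0-w)-k\qquad\text{and}\qquad \frac w{|\log xy|}+\bigO(1).
\]
Both equal $w\ell/2\pi^2+\bigO(w\log w)$. For the first, use Lemma \ref{count}, \eqref{vest} and $k+\frac12=N_0(V(k+\frac12))$. For the second, use \eqref{size2} and \eqref{qest}. So the sum in \eqref{claim} is $\bigO(\int_{cV}^\infty e^{-w}w\log w\,dw)$, and the claim is proved.

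In particular $\sum_m(|x_m-\tilde x_m|+|y_m-\tilde y_m|)\lesssim1/V$. If $|\Re\beta|\le\frac12-\delta$, all factors of $\tilde\Phi$ are bounded below in terms of $\delta$. So $\Phi/\tilde\Phi=1+\bigO_\delta(1/V)$, which is \eqref{mainas}.

Under the second set of hypotheses, \eqref{xy} gives $|1+\tilde x_m|,|1+\tilde y_m|\gtrsim_\delta\min(1,(m+1)/\ell)$. Then \eqref{claim} gives $\Phi/\tilde\Phi=1+\bigO_\delta(\log(2\ell)/V)$. \qed

\subsection{Proof of Theorem \ref{thmP}}

It remains to prove \eqref{Pas}. Take $s=e^{-V(k)+i\alpha}$ with $|\alpha|\le\pi$, so that $N_0(v)=k$. By \eqref{prod}, $P_k/Q_k$ is the mean of $\Phi$ over $\alpha$. By \eqref{theta}, the mean of $\tilde\Phi$ is $\prod(1-(xy)^m)^{-1}$.

For $r\ge0$ we have $|1+re^{i\alpha}|\le(1+r)\exp(-c\alpha^2r/(1+r)^2)$. When $\ell$ is large, \eqref{size2} and \eqref{xy} give $|x|,\,xy\ge e^{-C/\ell}$. So in all cases $\sum|\tilde x_m|/(1+|\tilde x_m|)^2\ge c\ell-C$. Interpolate linearly between the factors of $\tilde\Phi$ and those of $\Phi$. By \eqref{claim}, this gives
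\[
|\Phi-\tilde\Phi|\lesssim\frac{e^{-c\ell\alpha^2}}V\,\frac{\Theta(|x|,|y|)}{\prod(1-(xy)^m)} .
\]
By \eqref{xy}, $\Theta(|x|,|y|)\lesssim\sqrt\ell$. So the two means agree up to a factor $1+\bigO(1/V)$, and \eqref{Qtheta} gives \eqref{Pas}. \qed

\subsection{Proofs of the corollaries and of Remark \ref{complete}}\label{seccor}

For Corollary \ref{corAi}, put $\sigma=2^{-1/2}n^{-1/6}$ and $a=\sqrt{2n}+\sigma t$, and replace $z,E$ by $\sigma z,E/\sigma$. As $n\to\infty$, the quartic \eqref{R} tends to $z^3+tz^2+Ez$, while $z_1\sim-\sigma^{-3}$ in the original variable. So $K$, $K_*$, $V$, $I$, $\tau$, $\omega/\sigma$ and $\sigma^6\Delta$ tend to their counterparts for the cubic. Also $(32n)^{1/12}=2^{1/6}\sigma^{-1/2}$.

The limiting function $I$ satisfies $I(r^{3/2}K,rt)=r^3I(K,t)$, $I_K=-V$ and $I_t=-E$. Euler's identity gives $-I=tE/3+KV/2$. Thus \eqref{P} tends to \eqref{PAi}. All our error terms are independent of $n$, and $D_n\to F$ locally uniformly in $s$, so the three theorems pass to the limit. The case where $N_0(v)$ is a half-integer follows by continuity in $s$.

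For Corollary \ref{corPII}, we may argue along subsequences. If $K_*$ is bounded, then $\hat t-t\to0$ and $\Lambda/(12\pi K_*)\to1$, so \eqref{BCI} applies. If $K_*\to\infty$, apply Theorem \ref{thmFH} to $D_n(s)$ and Corollary \ref{corAi} to $F(\hat t;s)$, noting that $8|\hat t|^{3/2}=12\pi K_*$.

For Remark \ref{complete}, suppose that $|V(k)|/\log(2\ell)$ is bounded. By Lemma \ref{count}, $|V(k)|\lesssim\log(2\ell_*)$ and $k=K_*+\bigO(\ell_*^2)$. If $K_*\to\infty$, then $k\sim K_*$, and $\tau\lesssim1$ near $K=k$ by \eqref{size2}. So $v=V(k)+\bigO(1)=\bigO(\log\log\Lambda)$, which is (b).

If $K_*$ is bounded, then $t$ is bounded below, and $k$ and $V(k)$ are bounded. For $t>0$ we have $|V(k)|\ge|V(0)|\gtrsim t^{3/2}$, so $t$ is also bounded above. Finally $v\ge V(k+\frac12)$ is bounded below, so $s$ is bounded. This is (c). \qed

\end{document}
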